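# A Bounded Arithmetic for Frege Systems without Inductive Definitions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Arai's theory $AID$ proves the soundness of Frege systems $\mathcal F$, and its $\Sigma_0^b$-theorems have polysize $\mathcal F$-proofs. We strengthen both statements by means of a monodromy principle $MON(G)$ for square grids labelled by a finite group $G$. If $G$ is nonsolvable, this one sentence axiomatizes, over the base theory, all $\Sigma_0^b$-theorems of $AID$ in the base language, including the soundness of $\mathcal F$. These theorems therefore have polysize *constant depth* proofs from a single instance of $MON(G)$. Further, Frege refutations of a 3-CNF are polynomially equivalent to local reductions to $MON(G)$. If $G$ is solvable, then $MON(G)$ is provable by modular counting.

This paper starts from two theorems, one due to Arai [2] and the other to Barrington [4].

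Arai extracted from Buss' consistency proof [10] a scheme of inductive definitions along trees of logarithmic depth, and added it to a weak base theory. The resulting theory $AID$ proves the soundness of $\mathcal F$, and its $\Sigma_0^b$-theorems translate into tautologies with polysize $\mathcal F$-proofs. Cook and Morioka [11] recast it as the two-sorted theory $VNC^1$. Jeřábek [15] extended the translation to theories for less uniform circuits. All these theories prove soundness by computing the truth value of each line of a proof.

Barrington showed that boolean formulae can be evaluated by multiplying elements of any finite nonsolvable group. His theorem has been formalized in bounded arithmetic, *cf.* [12]. This exchanges one way of computing truth values for another.

We show that the computation can be dispensed with. Label the edges of an $n\times n$ grid by elements of a finite group $G$ so that every cell commutes. The principle $MON(G)$ says that if all boundary edges except the first are labelled $1$, then so is the first. For $G=\mathbb Z_2$ this is Tseitin's principle on the dual grid. For $G=S_k$ it expresses that a $k$-sheeted covering of a square has no monodromy. It is a universal sentence, and it does not assert that any iterated product exists.

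Let $T_0$ be the base theory of $AID$ together with $\Sigma_0^b$-comprehension. It corresponds to $AC^0$. Our results are as follows, where $G$ is nonsolvable in items 1–4.

1. (*cf.* Theorem 5.1.) For every $\Sigma_0^b$-formula $B$ of the base language,
$$AID\vdash B\iff T_0+MON(G)\vdash B .$$

2. (*cf.* Corollary 5.1.) $T_0+MON(G)$ proves the soundness of $\mathcal F$, although it cannot even define parity. Over $T_0$ the principle is equivalent to the consistency of balanced Frege derivations, so it cannot be weakened.

3. (*cf.* Corollary 5.2.) If $AID$ proves such a $B$, then its translations have polysize constant depth proofs from one substitution instance of $MON(G)$.

4. (*cf.* Theorem 6.1.) Up to a polynomial, the size of the shortest Frege refutation of a 3-CNF is the least side of a grid to which it reduces. In the reduction each edge label depends on at most four variables, and each cell on at most one clause.

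5. (*cf.* Theorem 7.1.) If $G$ is solvable, then counting modulo $|G|$ proves $MON(G)$. If $G$ is nilpotent, then item 1 is false.

Arai asked whether all the mathematics available in $\mathcal F$ comes from counting. By items 1 and 4 this depends on one concrete statement, the monodromy principle for five sheets. By item 5, counting suffices for four sheets.

Some complete principles were known before. One is the consistency of $\mathcal F$ itself, *cf.* Beckmann and Buss [7]. Others are the local improvement principles of Kołodziejczyk, Nguyen and Thapen [16], *cf.* also [6]. These concern $U^1_2$, and hence quasipolynomial size, and they speak of update procedures on labels of unbounded length. Krajíček [18] related lengths of proofs to Dehn functions of finitely presented groups. To our knowledge no universal principle about a fixed finite group was known to be complete for $\mathcal F$. The abelian case behaves differently, since counting axioms do not simulate counting gates [13].

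The proof combines Barrington's commutators with an argument of Bridson [8] on presentations of direct powers. Together they give a subdivision rule of constant size, which we iterate logarithmically many times.

Section 1 defines the theories, and section 2 contains the group theory. In section 3 proofs in $AID$ are turned into balanced derivations, and in section 4 derivations are turned into labelled grids. Sections 5 and 6 draw the arithmetical and the propositional conclusions. Section 7 treats solvable groups.

One case remains conditional. We do not prove that item 1 fails when $G$ is solvable but not nilpotent. We show only that if it holds, then modular counting proves the soundness of $\mathcal F$.

# 1 The bounded arithmetic $T_0+MON(G)$

## 1.1 A base theory

We use the notation of [2]. The language $L_{BA}$ has $0$, $1$, $+$, modified subtraction, halving, length $|x|$, smash, padding and substrings. We write $\|x\|$ for the length of $|x|$, and $\ell\|\bar x\|$ for a linear form in $\|x_1\|,\ldots,\|x_k\|$. A formula is $\Sigma_0^b$ if all its quantifiers are sharply bounded. Unless $L_{AID}$ is mentioned, $\Sigma_0^b$ refers to $L_{BA}$.

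Let $T_0$ be the theory $\Sigma_0^b\text{-}LIND+\Sigma_0^b\text{-}CA$ in $L_{BA}$. It is the one-sorted form of $V^0$. By the Paris–Wilkie translation its $\Sigma_0^b$-theorems have polysize constant depth Frege proofs, *cf.* [12].

A number is *small* if it is bounded by a polynomial in $|\bar x|$. Words over a fixed alphabet are coded with a fixed number of bits per letter. A word of length $O(\|\bar x\|)$ is then small, so quantifiers over such words are sharply bounded. For a word $p$ we write $|p|$ for its number of letters.

The theory $AID$ has a predicate $A$ for each choice of a linear form $\ell$, $\Sigma_0^b$-formulae $B,\bar D$ and a boolean formula $I$. Its axioms are $\Sigma_0^b\text{-}LIND$ in the expanded language $L_{AID}$ and the following, where $u0=2u$ and $u1=2u+1$.

**(A.0)** $A(\bar x,u)\to 0\ne|u|\le\ell\|\bar x\|$.

**(A.1)** $0\ne |u|=\ell\|\bar x\|\to[A(\bar x,u)\leftrightarrow B(\bar x,u)]$.

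**(A.2)** $0\ne|u|<\ell\|\bar x\|\to[A(\bar x,u)\leftrightarrow I(\bar D(\bar x,u),A(\bar x,u0),A(\bar x,u1))]$.

We use these results of [2].

- $AID$ has simultaneous inductive definitions, tree induction and counting (section 2).
- $AID$ proves the soundness of $\mathcal F$ (Theorem 4.1).
- The $\Sigma_0^b$-theorems of $AID$ have polysize $\mathcal F$-proofs (Theorem 6.1).
- $AID+\Sigma_0^b\text{-}CA$ is $\Sigma_0^b$-conservative over $AID$ (Lemma 8.1).

## 1.2 The monodromy principle

The *grid of side $n\ge1$* has vertices $(i,j)$ with $0\le i,j\le n$. Its edges are directed to the right and upwards. Let $e_0$ be the edge from $(0,0)$ to $(1,0)$.

**Definition 1.1** Let the edges be labelled by elements of a finite group $G$. A cell with bottom, right, left and top labels $b,r,l,t$ is *flat* if
$$br=lt .$$
The labelling is a *violation* if all cells are flat, the label of $e_0$ is not $1$, and all other boundary edges have label $1$.

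$MON(G)$ is the universal closure of the $\Sigma_0^b$-formula saying that $x$ does not code a violation on the grid of side $|y|$.

$M_n(G)$ is the CNF describing a violation on the grid of side $n$. It has a variable $x_{e,g}$ for each edge $e$ and each $g\in G$, and its width is bounded.

**Proposition 1.1** *$AID\vdash MON(G)$ for every finite group $G$.*

**Proof.** First we define prefix products of a sequence $g_0,\ldots,g_{n-1}$ in $G$. Take a complete binary tree with at least $n$ leaves. Put $g_k$ at leaf $k$ if $k<i$, and put $1$ at the other leaves. A simultaneous inductive definition gives the product $Q(i,p)$ at each node $p$.

Tree induction shows three things. First, $Q(i,p)=1$ if all leaves below $p$ have index at least $i$. Second, $Q(i+1,p)=Q(i,p)$ if leaf $i$ is not below $p$. Third, $Q(i+1,p)=Q(i,p)g_i$ if leaf $i$ is below $p$. Hence the values at the root satisfy
$$P_0=1,\qquad P_{i+1}=P_ig_i. \tag{1}$$

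Now suppose that a violation is given. Let $P_{i,j}$ be the product of the first $i$ horizontal labels at height $j$. Let $v_{i,j}$ be the label of the edge going up from $(i,j)$. Flatness and induction on $i$ give $P_{i,j}v_{i,j}=P_{i,j+1}$. Thus $P_{n,j}=P_{n,j+1}$, and by induction on $j$ we get $P_{n,0}=P_{n,n}=1$. But $P_{n,0}$ is the label of $e_0$. □

# 2 Local presentations and fillings

Until the end of section 6, $G$ is a fixed finite nonsolvable group. The lemmata of this section are applied only to objects of constant size, so they need not be formalized.

The last term of the derived series of $G$ is a nontrivial perfect group. Let $H$ be its universal central extension. Then $H$ is finite and perfect and has trivial Schur multiplier, *cf.* [3, §33]. By the Künneth formula every finite power of $H$ has the same properties. Hence every central extension of such a power splits.

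Let $\rho:H\to G$ be the natural homomorphism, and fix $a\in H$ with $\rho(a)\ne1$. For $G=A_5$ or $S_5$ we have $H=SL_2(\mathbb F_5)$.

For a finite set $Z$ of boolean variables, let $H(Z)$ be the group of all maps $\{0,1\}^Z\to H$. The first lemma is the commutator argument of [4].

**Lemma 2.1** *$H(Z)$ is generated by the maps depending on at most one variable.*

**Proof.** For $S\subseteq\{0,1\}^Z$ let $h_S$ have value $h$ on $S$ and $1$ elsewhere. Then
$$[g_S,h_{S'}]=[g,h]_{S\cap S'}. \tag{2}$$
Since $H$ is perfect, a subgroup containing all $h_S$ and all $h_{S'}$ contains all $h_{S\cap S'}$. Every point is an intersection of half cubes. □

A *constraint* is a condition on at most four variables. Let $\Psi$ be a set of constraints on $Z$, and let $Sat(\Psi)$ be the set of its solutions.

**Definition 2.1** The group $\Gamma(Z,\Psi)$ has a generator $[f]$ for each $f\in H(Z)$ depending on at most four variables. Its relations are:

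**(R.1)** $[f][g]=[fg]$, if $f$ and $g$ together depend on at most four variables.

**(R.2)** $[f]=[1]$, if $f$ has value $1$ on all solutions of some single member of $\Psi$.

The induction step in the next lemma adapts the doubling argument of Bridson [8].

**Lemma 2.2** *The natural homomorphism $\Gamma(Z,\Psi)\to H^{Sat(\Psi)}$ is an isomorphism.*

**Proof.**
**(Step 1)** Let $\Psi=\emptyset$ and write $\Gamma(Z)$. We use induction on $|Z|$. The case $|Z|\le4$ is clear. By Lemma 2.1 the homomorphism is onto. By the same lemma, applied to sets of four variables, $\Gamma(Z)$ is generated by the $[f]$ with $f$ depending on at most one variable.

Let $Z=Y\cup\{z\}$ with $z\notin Y$. Let $E$ be the set of maps in $H(Y)$ depending on at most one variable. For $f\in E$ and $i<2$, let $f^{(i)}$ agree with $f$ when $z=i$ and have value $1$ otherwise. By (R.1),
$$[f]=[f^{(0)}][f^{(1)}],\qquad [f^{(0)}][g^{(1)}]=[g^{(1)}][f^{(0)}]\qquad(f,g\in E). \tag{3}$$

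Let $U_i$ be the subgroup generated by the $[f^{(i)}]$. Then $U_0$ and $U_1$ commute and together generate $\Gamma(Z)$. Each $U_i$ is perfect, since it is generated by homomorphic images of the perfect groups $H(\{y\})$ for $y\in Y$.

Evaluation at $z=i$ maps $U_i$ onto $H(Y)$. Suppose that a word $w([\bar f^{(i)}])$ lies in the kernel. Then $w(\bar f)=1$ in $H(Y)$. By the induction hypothesis $w([\bar f])=1$ in $\Gamma(Y)$, and hence in $\Gamma(Z)$. By (3),
$$w([\bar f^{(0)}])\,w([\bar f^{(1)}])=1 .$$
So the given element belongs to $U_{1-i}$, and is therefore central in $U_i$.

Thus $U_i$ is a central extension of $H(Y)$, and it splits as the direct product of $H(Y)$ and an abelian group. Since $U_i$ is perfect, $U_i\cong H(Y)$. Hence $|\Gamma(Z)|\le|H(Y)|^2=|H(Z)|$, and the surjection is an isomorphism.

**(Step 2)** By Step 1, $\Gamma(Z,\Psi)=H(Z)/N$, where $N$ is the normal closure of the maps in (R.2). Every element of $N$ is trivial on $Sat(\Psi)$.

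Let $\alpha\notin Sat(\Psi)$. Choose a member of $\Psi$ which fails at $\alpha$, and let $S$ be the set where it fails. Then $g_S\in N$ for all $g\in H$. Applying (2) with $S'=\{\alpha\}$, we see that $N$ contains the whole factor $H$ at $\alpha$. So $N$ is the kernel of the restriction to $Sat(\Psi)$. □

A *label* over $Z$ is an expression $h(z_1,\ldots,z_4)$, where $h:\{0,1\}^4\to H$ and the $z_i\in Z$ need not be distinct. We write $1$ for any label whose $h$ is constantly $1$. The next lemma is van Kampen's lemma drawn on a grid.

**Lemma 2.3** (Filling) *Let $b,r,l,t$ be words of $k$ labels over $Z$ whose products satisfy $br=lt$ on $Sat(\Psi)$. For all sufficiently large $m$ the grid of side $2m+k$ can be labelled over $Z$ so that:*

1. *its bottom, right, left and top sides read $1^mb1^m$, $1^mr1^m$, $1^ml1^m$ and $1^mt1^m$;*
2. *each cell is flat either under all assignments, or under all solutions of one member of $\Psi$.*

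**Proof.** We build the grid row by row. Unless stated otherwise, vertical edges have label $1$ and horizontal labels are copied upwards. In the first $m$ rows we only copy.

In the $j$-th of the next $k$ rows, carry $l_j$ from the left side along the vertical edges to the $j$-th cell to the left of $b$. That cell has left label $l_j$, top label $l_j^{-1}$, and two labels $1$. In the same way carry $r_j$ from the right side to the $j$-th cell to the right of $b$, whose top label becomes $r_j$. After these rows the horizontal labels read $l^{-1}br$, centred and padded by $1$'s.

By Lemma 2.2, $l^{-1}br=t$ in $\Gamma(Z,\Psi)$. The relations (R.1) and (R.2), together with deletion of $[1]$, also present this group as a monoid, since they make each generator invertible. So finitely many applications of these rules, in either direction, turn $l^{-1}br$ into $t$.

One row can replace adjacent labels $f,g$ by $f',g'$ whenever $fg=f'g'$ and these maps together depend on at most four variables. For this, give the vertical edge between them the label $f^{-1}f'$. This realizes (R.1), and it also moves any label past a $1$. An application of (R.2) takes one cell, which is flat under the constraint concerned.

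We can thus reach $t$ in the central position, using numbers of rows and columns which do not depend on $m$. In the remaining rows we only copy. □

# 3 Balanced derivations simulate $AID$

In this section we put the translation of [2, section 6] into a form which $T_0$ can verify. The method is standard, *cf.* [7]. We give the details because $T_0$ cannot count.

## 3.1 Derivations

*Atoms* are the constants $0,1$ and, in section 6 only, propositional variables. Our only connective is $ite(x,y,z)$, meaning "if $x$ then $y$ else $z$". Thus
$$\neg F=ite(F,0,1),\qquad F\wedge F'=ite(F,F',0),\qquad F\vee F'=ite(F,1,F').$$

A *boolean formula of height at most $d$* is a map from $\{0,1,2\}^d$ to atoms, which lists the leaves of a complete ternary tree. We identify it with the map on $\{0,1,2\}^{d+1}$ which ignores the last letter. So every $F$ has three *sons* $F_0,F_1,F_2$ with $F=ite(F_0,F_1,F_2)$, and the sons of an atom are that atom. The subformula at address $q$ is denoted $F_q$.

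We shall treat boolean formulae as variables subject to constraints.

- The *gate constraint* of $F$ says that the value of $F$ is $ite$ of the values of its sons.
- The *initial constraints* say that $0$ is false and that $1$ is true. In section 6 they also include the clauses of a given 3-CNF.

**Definition 3.1** Let $c\ge1$, and let $F,F',F''$ be boolean formulae. Take one variable for each distinct formula among $F_q,F'_q,F''_q$ with $|q|\le c$. Impose the gate constraints for $|q|<c$, and those initial constraints whose atoms occur among these formulae. We write
$$F',F''\vdash_cF$$
if every solution which makes $F'$ and $F''$ true also makes $F$ true.

The *pattern* of this step records which of these subformulae are equal and which initial constraints apply.

A *$c$-derivation of $F$ of height $e$* is a system of *lines* $L_p$, for $p\in\{0,1\}^{\le e}$, such that
$$L_\varepsilon=F,\qquad L_p=1\ \ (|p|=e),\qquad L_{p0},L_{p1}\vdash_cL_p\ \ (|p|<e).$$

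For fixed $c$ there are finitely many patterns. All substitution instances of a fixed sound rule with at most two premises are $c$-steps, for a suitable $c$. The height of a derivation can be increased by adding lines $1$.

In $T_0$ the atoms are $0$ and $1$. A *family* of boolean formulae with parameters $\bar x$ is given by a $\Sigma_0^b$-formula which specifies the atom at each address of length $\ell\|\bar x\|$. Equality of members of families is $\Sigma_0^b$. Hence so are patterns and the relation $\vdash_c$.

Call a family $F(\bar x)$ *derivable* if, for some $c$, $T_0$ proves that some family $L_p(\bar x)$ is a $c$-derivation of $F(\bar x)$ whose height is a linear form in $\|\bar x\|$.

Derivable families are closed under substitution for parameters, under definition by $\Sigma_0^b$ cases, and under any fixed sound propositional rule. Placing derivations at the leaves of a tree gives one more closure property.

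**(Tree rule)** Let $E_p$, for $|p|\le k\le\ell\|\bar x\|$, be a family. Suppose that $T_0$ proves $E_{p0},E_{p1}\vdash_cE_p$ for $|p|<k$. Suppose also that the $E_p$ with $|p|=k$ are derivable, with $p$ as a parameter. Then $E_\varepsilon$ is derivable.

## 3.2 The translation

**Lemma 3.1** *Let $B(\bar x)$ be a $\Sigma_0^b$-formula of $L_{BA}$ provable in $AID$. Then there are a constant $c$, a linear form $\ell$ and a family $L_p(\bar x)$ such that*
$$T_0\vdash\neg B(\bar x)\to\text{“}(L_p)\text{ is a $c$-derivation of $0$ of height }\ell\|\bar x\|\text{”}.$$

**Proof.** Add finitely many Skolem functions for sharply bounded quantifiers of $L_{BA}$-formulae, with open defining axioms. Choose them so that $B$, and all axioms used in its proof other than induction, become open. In $T_0$ these functions are $\Sigma_0^b$-definable by taking least witnesses.

Treat $\exists$ as $\neg\forall\neg$, and induction as a rule. By free cut elimination [9] there is a sequent proof of $B$ in which every formula is sharply bounded.

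Given values for its free variables, we translate each formula $C$ of this proof into a boolean formula $\langle C\rangle$.

1. An atomic formula without an inductive predicate is translated into its truth value.
2. The translation commutes with the connectives.
3. $\langle A(\bar y,u)\rangle$ is $0$ outside the range in (A.0). In the case (A.1) it is the truth value of the terminal condition. In the case (A.2) it is obtained from $I$ by substituting the truth values of $\bar D$ and the formulae $\langle A(\bar y,u0)\rangle$ and $\langle A(\bar y,u1)\rangle$. Here $I$ is written as a complete ternary tree of a fixed height $h\ge1$.
4. $\langle\forall y\le|t|\,C(y)\rangle$ is $W_\varepsilon$, where $W_p=W_{p0}\wedge W_{p1}$ for $|p|<\|t\|$. If $|p|=\|t\|$ and $p$ is the binary notation of $y$, then $W_p$ is $\langle C(y)\rangle$ for $y\le|t|$, and $1$ otherwise.

These are families. In clause 3, cut an address into pieces of $h$ letters. Each piece selects a leaf of $I$, and so either appends one bit to $u$ or ends the descent. The first piece at which the descent ends or the clock runs out is $\Sigma_0^b$-definable, and so is the resulting atom. Clause 4 is similar.

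The translation uses only the values of terms, so it commutes with substitution. A sequent is translated as the corresponding disjunction. We show by induction on the proof that every sequent has a derivable translation.

The translation of an open axiom is, provably in $T_0$, an instance of one of finitely many tautologies. For (A.0)–(A.2) this holds by clause 3. Structural rules, propositional rules and cut are fixed sound rules. Free variables which disappear are set to $0$.

In the remaining cases let $S$ be the disjunction coming from the side formulae, and let $k=\|t\|$.

**Case 1.** $\forall\le$ right. Apply the tree rule to $E_p=S\vee W_p$. A leaf follows from the premise if $y\le|t|$, and is trivial otherwise.

**Case 2.** $\forall\le$ left, with instance $C(s)$. If $s>|t|$, the conclusion is trivial. Otherwise let $s[j]$ be the first $j$ digits of the $k$-digit notation of $s$. The tree rule for
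$$E_p=\bigl(W_{s[|p|]}\to\langle C(s)\rangle\bigr)$$
gives $W_\varepsilon\to\langle C(s)\rangle$. Combine this with the premise.

**Case 3.** Induction on $C$ up to $|t|$. Put $C_i=\langle C(\min(i,|t|))\rangle$. A word $p$ determines a dyadic interval $[i,j]\subseteq[0,2^k]$. Apply the tree rule to $E_p=S\vee(C_i\to C_j)$. Each leaf follows from the premise or is trivial.

Thus $\langle B\rangle$ is derivable. If $B$ is false, then $\langle B\rangle$ is a false boolean formula of bounded height, and one more step gives $0$. □

# 4 Consistency proof of Frege system from $MON(G)$

In this section we turn a derivation of $0$ into a violation.

**Lemma 4.1** *For each $c$ there is a power of two $K$ with the following property. Suppose that $0$ has a $c$-derivation of height $e\ge1$ whose lines have height at most $d$. Then the grid of side $K^{d+e}+1$ can be labelled by $G$-valued functions of at most four atoms so that:*

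1. *$e_0$ has the constant label $\rho(a)$, and the other boundary edges have the constant label $1$;*
2. *each cell is flat either under all assignments, or under all solutions of one initial constraint.*

**Theorem 4.1** *Suppose that the atoms are $0,1$, that the lines form a family, and that $d,e$ are bounded by a linear form in $\|\bar x\|$. Then the labelling of Lemma 4.1 is $\Sigma_0^b$-definable. Moreover $T_0$ proves that if the lines form a $c$-derivation of $0$, then this labelling is a violation.*

We first give the construction and then formalize it.

**Proof** of Lemma 4.1.

**(Step 1) Tiles.** A *tile* consists of four labels $b,r,l,t$, a constraint $R(z_1,\ldots,z_4)$, and one of the four *kinds* listed below. We require that $br=lt$ under all solutions of the constraint. A tile has at most $20$ variables, so there are finitely many tiles up to renaming.

An *instance* of a tile assigns a boolean formula to each of its variables. It is *legal at stage $s$* if it satisfies the condition for its kind.

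- *Free.* $R$ is always true.
- *Gate.* $R$ says $z_1=ite(z_2,z_3,z_4)$, and these variables receive $F,F_0,F_1,F_2$ for some $F$.
- *Initial.* The $z_i$ receive atoms, and $R$ then becomes an initial constraint.
- *Line.* The instance carries a word $p$ with $|p|=s<e$, the variable $z_1$ receives $L_p$, and $R$ says that $z_1$ is true. For $p=\varepsilon$ we also allow $R$ to be always false.

**(Step 2) Subdividing an edge.** Give each variable $z$ three new variables $z^0,z^1,z^2$, its *sons*, and put $\hat z=ite(z^0,z^1,z^2)$. If $z$ receives $F$, then $z^i$ receives $F_i$.

By Lemma 2.1, for each $h:\{0,1\}^4\to H$ we can fix a word $w_h$ of labels over the sons of $z_1,\ldots,z_4$ whose product is
$$h(\hat z_1,\ldots,\hat z_4).$$
For constant $h$ we take a single constant label. Pad all these words by $1$'s to a common even length $k$.

An edge with label $h(z_1,\ldots,z_4)$ will be replaced by the path $1^mw_h1^m$. The constant $m$ is chosen below. All padding labels have $z_1^0$ in every argument place.

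**(Step 3) Subdividing a tile.** Subdivide the four sides of a legal tile in this way. Their products satisfy $br=lt$ whenever $R(\hat z_1,\ldots,\hat z_4)$ holds. We choose a set $\Psi$ of constraints which implies this condition.

*Free.* Let $\Psi=\emptyset$.

*Gate.* Let $\Psi$ consist of
$$z_1^0=\hat z_2,\qquad z_1^1=\hat z_3,\qquad z_1^2=\hat z_4 .$$
These imply $\hat z_1=ite(\hat z_2,\hat z_3,\hat z_4)$. In a legal instance they become the gate constraints of $F_0$, $F_1$ and $F_2$.

*Initial.* Identify the three sons of each $z_i$ with one another. This is compatible with the instance, since $z_i$ receives an atom. Let $\Psi$ consist of $R(z_1^0,\ldots,z_4^0)$, which becomes the same initial constraint.

*Line.* Add the variables of the step $L_{p0},L_{p1}\vdash_cL_p$ from Definition 3.1. Each receives the subformula for which it stands. Identify $z_1^i$ with the variable for $(L_p)_i$.

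Let $\Psi$ contain the gate constraints and the initial constraints of this step. If $|p|+1<e$, add the two line constraints for $p0$ and $p1$. If $|p|+1=e$, these are not needed, since then $L_{p0}=L_{p1}=1$.

By Definition 3.1, $\Psi$ implies that the variable for $L_p$ is true. By its gate constraint this variable equals $\hat z_1$. For $p=\varepsilon$ the set $\Psi$ has no solution at all, because $L_\varepsilon=0$.

In each case Lemma 2.3 fills the subdivided square. Attach to each cell the member of $\Psi$ under which it is flat, together with the kind of that member. If no constraint is needed, declare the cell free. We obtain a square of tiles, which we call a *block*.

The filling problem depends only on the tile and, for a line tile, on the pattern of the step and on whether $|p|+1=e$. So there are finitely many such problems. Choose $m$ large enough for all of them and such that $K=2m+k$ is a power of two. Fix one block for each problem. These choices depend only on $c$ and $G$.

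**(Step 4) Iteration.** At stage $0$ take a single line tile with $p=\varepsilon$ and the false constraint. Its bottom label is the constant $a$, and its other labels are $1$. All its variables receive $L_\varepsilon$.

To pass to the next stage, replace every tile by its block. At stage $s$ we have a grid of side $K^s$ with the following properties.

**(I.1)** Every cell carries an instance which is legal at stage $s$.

**(I.2)** Adjacent cells give their common edge the same function $h$ and the same four boolean formulae as arguments.

**(I.3)** One edge of the bottom side has the constant label $a$. All other boundary edges have label $1$.

**(I.4)** All formulae have height at most $d$. For $e\le s\le e+d$ they have height at most $d+e-s$.

Step 3 shows that (I.1) is preserved. Within a block, (I.2) holds by construction. Between two blocks it holds because the subdivision of an edge depends only on $h$ and its arguments. Property (I.3) is preserved by the choice of $w_h$ for constant $h$.

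For (I.4), note that every formula which occurs is a subformula of a line. From stage $e$ on there are no line tiles. So each later subdivision uses only sons of formulae of the preceding stage.

At stage $d+e$ all formulae are atoms. A gate constraint then reads $x=ite(x,x,x)$, which always holds. Only initial constraints remain, so property 2 of the lemma holds.

It remains to move the label $a$ to the corner. Suppose it lies on the edge from $(i,0)$ to $(i+1,0)$. Add a row underneath, with bottom labels $a,1,\ldots,1$. Give its vertical edges in positions $1,\ldots,i$ the label $a^{-1}$, and the others the label $1$. Add a column of $1$'s on the right. All new cells are flat. Finally apply $\rho$ to every label. □

**Proof** of Theorem 4.1. Since $K$ is a power of two, a cell at stage $s\le d+e$ is specified by a word of $s$ positions in a $K\times K$ square.

A *history* of the cell lists the tiles of its ancestors, the blocks used to subdivide them, and the bits appended to $p$ while the ancestors are line tiles. It does not list boolean formulae. It is a word of length $O(s)$ over a fixed alphabet, and hence it is small.

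A history is *correct* if it starts with the tile of stage $0$ and satisfies two conditions. Each block is the one prescribed for the current tile. Each next tile, and each next bit of $p$, is read from that block at the specified position. The first condition refers to the derivation only through $e$ and the pattern at $p$. So correctness is $\Sigma_0^b$. By $\Sigma_0^b\text{-}LIND$ every cell has exactly one correct history.

Next we define the formula received by a variable. For each variable of each block, fix one description of it. The description is either "son $i$ of the variable $z$ of the subdivided tile", or "$(L_{p'})_q$" with $p'\in\{p,p0,p1\}$ and $|q|\le c$.

Follow these descriptions backwards through the history, until one of the second form is met or stage $0$ is reached. This *trace* is again a word of length $O(s)$. It is determined by local conditions, so it exists and is unique by $\Sigma_0^b\text{-}LIND$.

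The formula received is $(L_{p'})_{qr}$, where $r$ has exactly one letter for each later entry of the trace. Its leaves can therefore be read off by a $\Sigma_0^b$-formula. No counting is needed, and no boolean formula is evaluated.

It follows that (I.1)–(I.4) form a $\Sigma_0^b$-property of $s$, because cells and addresses are small. The passage from $s$ to $s+1$ in Step 4 is a case distinction over the finitely many blocks. So $T_0$ proves (I.1)–(I.4) for $s=d+e$ by $\Sigma_0^b\text{-}LIND$.

At that stage every argument of a label is $0$ or $1$. Give these atoms their own values. Each label becomes a group element by a finite table, and all initial constraints hold. After the last modification in Step 4 we have a violation. □

# 5 The $\Sigma_0^b$-consequences of $AID$

**Theorem 5.1** *Let $G$ be a finite nonsolvable group. For a $\Sigma_0^b$-formula $B(\bar x)$ of $L_{BA}$ the following are equivalent.*

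1. *$AID\vdash B(\bar x)$.*
2. *There is a $\Sigma_0^b$-definable $G$-labelling $\Lambda(\bar x)$ of a grid, whose side is small and depends only on $|\bar x|$, such that*
$$T_0\vdash\neg B(\bar x)\to\text{“}\Lambda(\bar x)\text{ is a violation”}.$$
3. *$T_0+MON(G)\vdash B(\bar x)$.*

**Proof.** Lemma 3.1 and Theorem 4.1 show that 1 implies 2. By $\Sigma_0^b\text{-}CA$ the labelling has a code, so 2 implies 3.

By Proposition 1.1, $T_0+MON(G)$ is contained in $AID+\Sigma_0^b\text{-}CA$. The latter is $\Sigma_0^b$-conservative over $AID$, so 3 implies 1. □

Soundness can be stated in $L_{BA}$ as follows. Suppose that $\pi$ is an $\mathcal F$-proof of $\varphi$, supplied with the counting tables needed to parse it. Suppose that $y$ assigns truth values to the subformulae of $\varphi$ in accordance with the connectives. Then $y$ makes $\varphi$ true. Call this sentence $RFN^-(\mathcal F)$. It puts no restriction on the depth of $\varphi$, and it supplies no truth values for the other lines of $\pi$.

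Let $CON$ be the scheme saying, for each $c$, that no number codes a $c$-derivation of $0$.

**Corollary 5.1**

1. *$T_0+MON(G)\vdash RFN^-(\mathcal F)$ for every Frege system $\mathcal F$.*
2. *$MON(G)$ and $CON$ are equivalent over $T_0$.*
3. *$T_0+MON(G)\vdash MON(G')$ for every finite group $G'$.*

**Proof.** 1. By induction on subformulae, $AID$ proves that $y$ agrees with its truth definition. So $AID$ proves $RFN^-(\mathcal F)$ by [2, Theorem 4.1], and Theorem 5.1 applies.

2. Theorem 4.1 derives $CON$ from $MON(G)$. Proposition 1.1 and Lemma 3.1 give the converse.

3. This follows from Proposition 1.1 and Theorem 5.1. □

**Remark.** The theory $T_0+MON(G)$ is strictly weaker than $AID+\Sigma_0^b\text{-}CA$. By Herbrand's theorem a true $\forall\Sigma_0^b$ axiom adds no provably total functions to $T_0$. So its provably total functions are those of $AC^0$, and parity is not among them, *cf.* [12].

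**Corollary 5.2** *Let $B$ be a $\Sigma_0^b$-theorem of $AID$ in $L_{BA}$. Then each of its propositional translations has a polysize constant depth Frege proof from a single substitution instance of $\neg M_n(G)$. Here $n$ is polynomially bounded and the substituted formulae have constant depth.*

**Proof.** Apply the Paris–Wilkie translation to Theorem 5.1.2. □

# 6 Frege refutations and diagrams

For 3-CNFs the constant depth reasoning can also be removed.

**Definition 6.1** A *$G$-diagram* for a 3-CNF $\Phi$ is a labelling of a grid by $G$-valued functions, each depending on at most four variables of $\Phi$, such that:

1. $e_0$ has a constant label other than $1$, and the other boundary edges have the constant label $1$;
2. each cell is flat either under all assignments, or under all assignments satisfying one clause of $\Phi$.

**Theorem 6.1** *Let $G$ be a finite nonsolvable group and $\Phi$ an unsatisfiable 3-CNF. Let $s$ be the least size of an $\mathcal F$-proof of $\neg\Phi$, and let $n$ be the least side of a $G$-diagram for $\Phi$. Then*
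$$n\le s^{O(1)}\qquad\text{and}\qquad s\le(n+|\Phi|)^{O(1)} .$$
*The constants depend only on $G$ and $\mathcal F$.*

**Proof.** Write $\Phi$ as a balanced conjunction. We use Reckhow's balancing theorem, *cf.* [17, section 4.4]. It says that a tautology of depth $\delta$ with an $\mathcal F$-proof of size $s$ has a proof of size $s^{O(1)}$ whose lines have depth $O(\delta+\log s)$. Let $\theta_1,\ldots,\theta_m$ be such a proof of $\neg\Phi$, rewritten with $ite$.

Take the clauses of $\Phi$ as additional initial constraints. Let $P_i$ be the balanced conjunction of $\theta_1,\ldots,\theta_i$, padded by $1$'s to the least power of two which is at least $m$.

Following one branch of the conjunction, as in Case 2 of Lemma 3.1, we get derivations of height $O(\log s)$ of
$$P_i\to\theta_j\quad(j\le i)\qquad\text{and}\qquad P_i\wedge\theta_{i+1}\to P_{i+1}.$$
With the rule which yields $\theta_{i+1}$, these give $P_i\to P_{i+1}$. Bisection, as in Case 3, gives $P_0\to P_m$.

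The tree rule gives $P_0$. It also gives $\Phi$, because each clause follows in one step from the initial constraints. Since $P_m\to\neg\Phi$ has been derived, we obtain a $c$-derivation of $0$ with $d,e=O(\log s)$. Here $c$ depends only on $\mathcal F$. Apply Lemma 4.1 and give the atoms $0,1$ their values. This yields a diagram of side $s^{O(1)}$.

Conversely, by Proposition 1.1 and [2, Theorem 6.1], $\neg M_n(G)$ has polysize $\mathcal F$-proofs. Given a diagram, substitute for $x_{e,g}$ a formula of constant size saying that the label of $e$ has value $g$. Each substituted clause has constant size, and is either a tautology or a consequence of one clause of $\Phi$. So it has a derivation of constant size from that clause, and $\neg\Phi$ follows. □

**Corollary 6.1** *Let $\mathcal P$ be constant depth Frege with threshold gates, or with counting gates for a fixed modulus. Then $\mathcal P$ simulates $\mathcal F$ on 3-CNFs with polynomial increase in size if and only if the formulae $M_n(A_5)$ have polysize $\mathcal P$-refutations.*

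**Proof.** If such refutations exist, substitute into them the diagram given by Theorem 6.1. This increases the depth only by a constant.

For the converse, turn $M_n(A_5)$ into a 3-CNF by naming subclauses. This 3-CNF has polysize Frege refutations. Simulate them in $\mathcal P$, and substitute the subclauses for their names. □

# 7 Solvable groups and counting

In this section we show that the hypothesis on $G$ is needed. Let $V^0(m)$ be the theory of $AC^0$ with counting modulo $m$. It is contained in the counting theory $VTC^0$, *cf.* [12]. We read $\Sigma_0^b$-formulae in these theories through the usual correspondence between numbers and strings.

The principle $Count_m$ says that a set whose size is not divisible by $m$ has no partition into $m$-element sets. We use two known results.

**(a)** (Impagliazzo and Segerlind [14].) CNFs of bounded width with Nullstellensatz refutations of bounded degree over $\mathbb F_p$ have polysize constant depth Frege refutations from instances of $Count_p$.

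**(b)** (Ajtai [1]; Beame, Impagliazzo, Krajíček, Pitassi and Pudlák [5].) If a prime $q$ does not divide $m$, then $Count_q$ has no polysize constant depth Frege proofs from instances of $Count_m$.

**Theorem 7.1** *Let $G$ be a finite group of order $m\ge2$.*

1. *If $G$ is solvable, then $V^0(m)\vdash MON(G)$.*
2. *If $G$ is nilpotent, then some $\Sigma_0^b$-theorem of $AID$ in $L_{BA}$ is not provable in $T_0+MON(G)$.*

**Proof.** 1. By the proof of Proposition 1.1 it suffices to define prefix products satisfying (1). We use the familiar induction on the derived length, *cf.* [4].

Let $N$ be the last nontrivial derived subgroup, which is abelian and normal. Let $\bar P_i$ be the prefix products in $G/N$. Choose representatives $\sigma:G/N\to G$ with $\sigma(1)=1$, and put
$$c_i=\sigma(\bar P_i)\,g_i\,\sigma(\bar P_{i+1})^{-1}\in N,\qquad P_i=c_0\cdots c_{i-1}\,\sigma(\bar P_i).$$
The product of the $c_j$ is defined by counting the occurrences of each element of $N$ modulo $m$. The equations (1) follow at once.

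2. Fix the label $g_0\ne1$ of $e_0$. Since $G$ is the product of its Sylow subgroups, there are a prime $p$ dividing $m$ and a representation $\tau$ of $G$ by upper unitriangular $k\times k$ matrices over $\mathbb F_p$ with $\tau(g_0)\ne I$. For each edge $e$ put
$$X_e=I+\sum_{g\in G}x_{e,g}\,(\tau(g)-I).$$
The entries of any product of these matrices have degree less than $k$.

Move the path along the bottom and right sides to the path along the left and top sides, one cell at a time. Each move changes the product along the path by a term
$$P\,(X_bX_r-X_lX_t)\,Q,$$
where $P$ and $Q$ are products of matrices $X_e$. The entries of the middle factor are combinations of bounded degree of the axioms at that cell.

In the same way, replace the boundary matrices one at a time by $\tau(g_0)$ or $I$. Adding all these identities expresses a nonzero entry of $\tau(g_0)-I$ as a combination of axioms of bounded degree. This is a Nullstellensatz refutation.

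Now $Count_p$ follows from $Count_m$ by taking $m/p$ copies of each point. So by (a) and a case distinction on $g_0$, the formulae $M_n(G)$ have polysize constant depth refutations from instances of $Count_m$.

Let $q$ be a prime not dividing $m$. $AID$ proves $Count_q$ by counting. Suppose that $T_0+MON(G)$ proved it. The Paris–Wilkie translation would give polysize constant depth proofs of $Count_q$ from instances of $\neg M_n(G)$, and hence from instances of $Count_m$. This contradicts (b). □

Theorems 5.1 and 7.1, together with Proposition 1.1, give the following.

**Corollary 7.1** *$VTC^0$ proves $MON(S_4)$. It proves $MON(S_5)$ if and only if it proves every $\Sigma_0^b$-theorem of $AID$ in $L_{BA}$.*
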